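\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{observations}[theorem]{Observations}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\La}{\Lambda}
\newcommand{\lamod}{\Lambda\text{-}\mathrm{mod}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\bcc}{bcc}
\DeclareMathOperator{\mgs}{mgs}

\title{Infinite brick chain complexity and maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
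The brick chain complexity of a finite dimensional algebra, introduced by Ringel, is the least number of steps which suffices to give every indecomposable module a brick chain filtration. We show that it can be infinite. This happens for a string algebra of dimension $8$, for an algebra of dimension $7$ with radical square zero, and for a group algebra of dimension $18$. Moreover, we prove that the corresponding bound for all finite dimensional modules is the minimal length of a maximal green sequence. As a consequence, if $\La$ is connected, the brick chain complexity of $\La[x,y]/(x,y)^2$ equals the minimal length of a maximal green sequence of $\La$, and is infinite precisely when $\La$ has no such sequence.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Given a finite dimensional algebra $\La$, every finitely generated $\La$-module $M$ has a filtration whose $i$-th factor is built from copies of a single brick $B_i$, where $\Hom(B_i,B_j)=0$ for $i<j$; see Ringel \cite[Theorem 1.2]{R1}. (Precise definitions are collected at the end of this section.) The least number of factors in such a filtration is the \emph{brick chain complexity} $\bcc M$. Ringel defines $\bcc\La$ to be the supremum of the numbers $\bcc M$ over all \emph{indecomposable} modules $M$. It is clearly finite if $\La$ has only finitely many bricks, or if the quiver of $\La$ has no oriented cycles. In \cite{R2}, Ringel computes this invariant for some algebras and exhibits algebras of arbitrarily large complexity. Enomoto \cite{E} has since shown that each individual module has only finitely many brick chain filtrations.

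Our concern is the finiteness problem for $\bcc\La$. The value $\infty$ is admitted in the definition \cite[12.14]{R1}, but to our knowledge it has not been decided whether it occurs. We show that it does, even for tame algebras with two simple modules.

There is a known sufficient condition for finiteness. A maximal green sequence of length $t$ amounts to a single chain of $t$ bricks which filters all modules simultaneously; see Igusa \cite{I}, Demonet's appendix to \cite{KD}, and Treffinger \cite{T}. Writing $\mgs\La$ for the minimal length of a maximal green sequence, with $\mgs\La=\infty$ if there is none, we thus have $\bcc\La\le\mgs\La$. This inequality may be as strict as $1<\infty$. Our main results show that the discrepancy is entirely due to the restriction to indecomposable modules, and that it disappears when two nilpotent variables are adjoined. Namely (Theorems \ref{thm:main} and \ref{thm:tensor}),
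\[
\sup\{\bcc M\mid M\in\lamod\}=\mgs\La
\qquad\text{and}\qquad
\bcc\bigl(\La[x,y]/(x,y)^2\bigr)=\mgs\La ,
\]
where the second equality requires $\La$ to be connected. The content of the first is an exchange of quantifiers: if each module is filtered by some chain of at most $t$ bricks, then one such chain filters all modules.

Section 2 contains the small examples, which rest on an elementary lower bound for $\bcc M$. In Section 3 we construct, for each $t$, one module which decides whether $\mgs\La\le t$. In Section 4 these test modules are made indecomposable. We do not obtain a description of all algebras of finite complexity; two remaining questions are stated at the end.

\medskip
\noindent\emph{Prerequisites:} Throughout, $K$ is an arbitrary field and $\La\ne0$ is a finite dimensional $K$-algebra with radical $J$. Modules are finite dimensional left modules, and $\lamod$ is their category. The path `first $\alpha$, then $\gamma$' is written $\gamma\alpha$. The idempotent and the simple module at a vertex $i$ are $e_i$ and $S_i$.

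A \emph{brick} is a module whose endomorphism ring is a division ring. For a brick $B$, let $\E(B)$ be the class of modules, including $0$, which have a filtration with all factors isomorphic to $B$. By \cite[1.2]{R0}, kernels, images and cokernels of maps between objects of $\E(B)$ lie in $\E(B)$. In particular, $\E(B)$ is closed under direct summands.

A \emph{brick chain} of length $t$ is a sequence $\sigma=(B_1,\dots,B_t)$ of bricks, taken up to isomorphism, with $\Hom(B_i,B_j)=0$ for $i<j$. We say that $\sigma$ \emph{filters} $M$ if there are submodules
\[
0=M_0\subseteq M_1\subseteq\dots\subseteq M_t=M
\qquad\text{with}\qquad M_i/M_{i-1}\in\E(B_i).
\]
Zero factors are allowed, and $B_i$ is said to \emph{occur} in $M$ if $M_i\ne M_{i-1}$. Thus $\bcc M$ is the least length of a brick chain which filters $M$. The following facts are standard; compare \cite[2.2 and 3.4]{R1}.

\begin{itemize}
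\item[(F1)] The $M_i$ are stable under all endomorphisms of $M$, because $\Hom(M_i,M/M_i)=0$. Consequently, $\sigma$ filters a direct sum if and only if it filters each summand.
\item[(F2)] Each brick occurring in $M$ is a subfactor of $M$. The first of them is a submodule, and the last is a factor module.
\item[(F3)] If $\La'$ is a factor algebra of $\La$, then $\bcc\La'\le\bcc\La$. Indeed, by (F2), a $\La'$-module has the same complexity over both algebras.
\end{itemize}

A \emph{torsion class} is a class of modules containing $0$ and closed under factor modules and extensions. Two torsion classes $\T'\subsetneq\T$ are \emph{neighbors} if there is no torsion class strictly between them. A \emph{maximal green sequence} of length $t$ is a chain $0=\T_0\subsetneq\dots\subsetneq\T_t=\lamod$ in which consecutive terms are neighbors. We use the brick labeling of \cite{BCZ,DIRRT} in the form given in \cite[Theorem 2.7]{R1}:

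\begin{itemize}
\item[(F4)] Torsion classes $\T'\subsetneq\T$ are neighbors if and only if there is a brick $B\in\T$ such that every $M\in\T$ has a submodule $M'\in\T'$ with $M/M'\in\E(B)$. In that case $\Hom(\T',B)=0$.
\end{itemize}

\section{Small algebras with two simple modules}

Our examples are assembled from two copies of the Kronecker algebra, the path algebra of $1\rightrightarrows2$. We recall its bricks from \cite[VIII.7]{ARS}. They are the preprojective modules $P_n$ of dimension vector $(n,n+1)$, the preinjective modules of dimension vector $(n+1,n)$, where $n\ge0$, and the simple regular modules, whose dimension vectors have equal entries. A proper submodule of a preprojective or simple regular module is a direct sum of modules $P_i$. The only indecomposables with a nonzero map to $P_l$ are the $P_n$ with $n\le l$.

\begin{lemma}\label{lem:kronecker}
Let $\sigma$ be a brick chain of Kronecker modules which begins with $S_1$ and ends with $S_2$. Then every brick filtered by $\sigma$ is a member of $\sigma$.
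\end{lemma}

\begin{proof}
Let $X$ be such a brick. Vector space duality reverses $\sigma$ and exchanges source and sink, so it preserves the hypothesis. Hence we may assume that $X$ is preprojective or simple regular. Let $C$ and $D$ be the first and last bricks occurring in $X$. If $C=D$, the composite $X\twoheadrightarrow C\hookrightarrow X$ is nonzero, hence invertible, and $X\cong C$.

Suppose that $C$ strictly precedes $D$. Then $C$ is a proper submodule of $X$, and $C\ne S_2=P_0$. So $C=P_i$ with $i\ge1$. If $(d_1,d_2)$ is the dimension vector of $D$, the Euler form gives
\[
0=\dim_K\Hom(P_i,D)\ \ge\ i(d_1-d_2)+d_2 .
\]
This excludes $d_1\ge d_2$, and then forces $D=P_l$ with $l<i$. Since $X$ maps onto $D$, we obtain $X=P_n$ with $n\le l<i$. But then $P_i$ does not embed into $X$, a contradiction.
\end{proof}

Let $\Gamma_0$ be the quiver with vertices $1,2$ and arrows
\[
\alpha,\beta:1\longrightarrow2,\qquad\gamma,\delta:2\longrightarrow1,
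\]
and let $\La_0$ be $K\Gamma_0$ modulo all paths of length $2$. The separated quiver of $\La_0$ consists of two Kronecker quivers. Therefore each indecomposable $\La_0$-module is annihilated by $\gamma,\delta$ or by $\alpha,\beta$ (see \cite[X.2]{ARS}).

If $M$ is a representation of a quiver containing $\Gamma_0$, we obtain two Kronecker modules $M^+$ and $M^-$ by retaining only the maps $\alpha,\beta$, respectively $\gamma,\delta$. Let $\kappa^\pm(M)$ be the number of isomorphism classes of non-simple bricks which are direct summands of $M^\pm$.

\begin{criterion}\label{crit:lower}
Let $\La=K\Gamma/I$, where $I$ is admissible and $\Gamma$ is $\Gamma_0$, possibly with loops added. Suppose that $Z$ is an ideal of $\La$, generated by central nilpotent elements, such that the canonical map $K\Gamma_0\to\La/Z$ induces an isomorphism $\La_0\cong\La/Z$. Then every $\La$-module $M$ satisfies
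\[
\bcc M\ \ge\ \min\{\kappa^+(M),\kappa^-(M)\}.
\]
\end{criterion}

The role of $Z$ is to hold a module together without affecting the bricks. That central nilpotent elements can be discarded in $\tau$-tilting theory is an idea of Eisele, Janssens and Raedschelders \cite{EJR}.

\begin{proof}[Proof of Criterion \ref{crit:lower}]
A central nilpotent element acts on a brick as a nilpotent endomorphism, hence as zero. So all bricks are $\La_0$-modules. Call a non-simple brick \emph{positive} if it is annihilated by $\gamma,\delta$, and \emph{negative} otherwise. A positive brick has $S_1$ as a factor module and $S_2$ as a submodule, and the reverse holds for a negative brick. Thus there are nonzero maps in both directions between a positive and a negative brick, and no brick chain contains both kinds.

Let $\sigma$ filter $M$. If $\sigma$ contains positive bricks, then $S_1$, if present, precedes all of them, and $S_2$, if present, follows all of them. Moreover, $\Hom(S_1,B)=0=\Hom(B,S_2)$ for positive $B$. Adjoining the missing simple modules, we therefore obtain a brick chain
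\[
\sigma'=(S_1,B_1,\dots,B_u,S_2)
\]
which filters $M$, where $B_1,\dots,B_u$ are the non-simple members of $\sigma$. If $\sigma$ contains negative bricks, the same holds with the two vertices exchanged. If all members of $\sigma$ are simple, one of these two descriptions applies with $u=0$. By symmetry, we may assume that $\sigma'$ has the displayed form, with all $B_j$ positive.

On the members of $\sigma'$, the algebra $\La$ acts through the Kronecker algebra with arrows $\alpha,\beta$. Hence $\sigma'$ is a brick chain of Kronecker modules, and it filters $M^+$. By (F1) and Lemma \ref{lem:kronecker}, each non-simple brick summand of $M^+$ is one of the $B_j$. Thus $\sigma$ has length at least $u\ge\kappa^+(M)$.
\end{proof}

\begin{example}\label{ex:zero}
For $\La_0$ itself the criterion says nothing about indecomposable modules, and in fact $\bcc\La_0=1$. Indeed, each indecomposable $\La_0$-module is a Kronecker module, and so is either a brick or an iterated self-extension of a simple regular module. On the other hand, by taking direct sums of positive and negative bricks, we see that $\bcc M$ is unbounded on the category of all $\La_0$-modules. \qed
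\end{example}

Deleting two of the eight relations of $\La_0$ changes the picture completely.

\begin{example}\label{ex:string}
Let $\La_1$ be $K\Gamma_0$ modulo all paths of length $2$ other than $\gamma\alpha$ and $\delta\beta$. This is a string algebra of dimension $8$ with $J^3=0$. In particular, it is tame when $K$ is algebraically closed \cite{BR}. We claim that $\bcc\La_1=\infty$.

The elements $\gamma\alpha$ and $\delta\beta$ lie in $e_1\La_1e_1$ and are annihilated by $J$ on both sides. So they are central, and Criterion \ref{crit:lower} applies with $Z=J^2$. For $n\ge1$, consider the strings
\begin{align*}
p_n:&\qquad 2\xleftarrow{\ \beta\ }1\xrightarrow{\ \alpha\ }2\xleftarrow{\ \beta\ }1\xrightarrow{\ \alpha\ }\ \cdots\ \xleftarrow{\ \beta\ }1\xrightarrow{\ \alpha\ }2,\\
q_n:&\qquad 2\xrightarrow{\ \gamma\ }1\xleftarrow{\ \delta\ }2\xrightarrow{\ \gamma\ }1\xleftarrow{\ \delta\ }\ \cdots\ \xrightarrow{\ \gamma\ }1\xleftarrow{\ \delta\ }2,
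\end{align*}
each having $n$ vertices labeled $1$. Write down $p_1,q_1,p_2,q_2,\dots,p_r,q_r$ in this order, and identify the right end of each with the left end of the next. The only paths of length $2$ which arise are $\gamma\alpha$, between $p_n$ and $q_n$, and $\delta\beta$, between $q_n$ and $p_{n+1}$. So the result is a string for $\La_1$. Its string module $N_r$ has length $2r(r+1)+1$ and is indecomposable by \cite{BR}.

Erasing the arrows $\gamma,\delta$ leaves $p_1,\dots,p_r$ and isolated vertices. Hence $N_r^+$ is the direct sum of $P_1,\dots,P_r$ and simple modules. Similarly, $N_r^-$ is the direct sum of simple modules and the $r$ distinct preinjective modules given by $q_1,\dots,q_r$. The criterion yields $\bcc N_r\ge r$. \qed
\end{example}

\begin{example}\label{ex:group}
Let $K$ have odd characteristic $p$, and let $G=(C_p\times C_p)\rtimes\langle s\rangle$, where $s$ has order $2$ and acts by inversion. Then $\bcc KG=\infty$. For $p=3$, this group has order $18$.

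To see this, choose generators $g,h$ of the two cyclic factors, and set $x=g-g^{-1}$ and $y=h-h^{-1}$. Then $KG$ is generated by $x,y,s$, with defining relations
\[
x^p=y^p=0,\quad xy=yx,\quad s^2=1,\quad sx=-xs,\quad sy=-ys.
\]
These relations hold in $\La_1$ for $x=\alpha+\gamma$, $y=\beta+\delta$ and $s=e_1-e_2$, and the latter elements generate $\La_1$. So $\La_1$ is a factor algebra of $KG$, and (F3) applies. \qed
\end{example}

Alternatively, we may keep the radical square zero and add one loop.

\begin{example}\label{ex:loop}
Add a loop $\varepsilon$ at the vertex $1$ of $\Gamma_0$, and let $\La_2$ be the path algebra modulo all paths of length $2$. It has dimension $7$, and Criterion \ref{crit:lower} applies with $Z=K\varepsilon$. We claim that $\bcc\La_2=\infty$.

Choose distinct monic irreducible polynomials $f_1,\dots,f_r\in K[T]$, and let $U$, $V$, $U'$, $V'$ be copies of $F=\prod_iK[T]/(f_i)$. Define a module $M$ with $e_1M=U\oplus V'$ and $e_2M=U'\oplus V$ as follows. The arrows $\alpha,\beta$ act as the maps $1,T:U\to V$, and $\gamma,\delta$ act as $1,T:U'\to V'$. The loop acts as a linear map $U\to V'$ all of whose $r^2$ components are nonzero. All arrows annihilate $V\oplus V'=JM$.

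An idempotent endomorphism $e$ of $M$ induces idempotent maps on $M/JM$ and on $JM$, and so on each of $U,V,U',V'$. Compatibility with $\alpha,\beta$ shows that the maps on $U$ and $V$ are multiplication by one idempotent $(a_i)\in F$. Likewise the maps on $U'$ and $V'$ are multiplication by an idempotent $(b_j)\in F$. Here $a_i,b_j\in\{0,1\}$, and compatibility with $\varepsilon$ gives $a_i=b_j$ for all $i,j$. So $e$ or $1-e$ maps $M$ into $JM$, and is therefore zero. Hence $M$ is indecomposable.

Both $M^+$ and $M^-$ have $r$ distinct simple regular summands, so $\bcc M\ge r$. If $K$ is infinite, we may take the $f_i$ linear, and $M$ has length $4r$. Thus the complexity of indecomposable modules can grow linearly with their length. \qed
\end{example}

The last example is as small as possible among algebras given by a quiver with two vertices.

\begin{corollary}\label{cor:two}
Let $\La=K\Gamma/I$, where $\Gamma$ has two vertices and $I$ is admissible.

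{\rm(1)} If $\dim_K\La\le6$, then $\bcc\La\le3$.

{\rm(2)} If $J^2=0$, then $\bcc\La=\infty$ if and only if $\Gamma$ has a loop and at least two arrows in each direction between its vertices. Otherwise $\bcc\La\le3$.
\end{corollary}

\begin{proof}
We first show that $\dim_Ke_2\La e_1\le1$ implies $\bcc\La\le3$. If $e_2\La e_1=0$, then $(S_1,S_2)$ filters every module. Otherwise $e_2\La e_1=K\alpha$ for an arrow $\alpha$, and $\alpha Je_1=0=e_2J\alpha$. Let $B$ be the brick of length $2$ given by $\alpha$. For any module $M$, the subspaces
\[
M_1=\{m\in e_1M\mid\alpha m=0\}\qquad\text{and}\qquad M_2=e_1M+\alpha M
\]
are submodules. On $M_2/M_1$, the arrow $\alpha$ induces a bijection from the first vertex space to the second, and all other arrows act as zero. So the brick chain $(S_1,B,S_2)$ filters $M$.

By symmetry, we may now assume that $e_2\La e_1$ and $e_1\La e_2$ both have dimension at least $2$. In (1), this forces $\La\cong\La_0$, and Example \ref{ex:zero} applies. In (2), if there is a loop, then $\La_2$ is a factor algebra of $\La$, up to renumbering the vertices, and (F3) applies. If there is no loop, each indecomposable module is annihilated by all arrows in one of the two directions. It is then filtered by $(S_1,S_2)$ or by $(S_2,S_1)$.
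\end{proof}

\section{Complete brick chains and test modules}

We return to an arbitrary algebra $\La$. In Section 2, a module of large complexity was obtained by confronting each of the two orderings of the simple modules with bricks which it could not filter. We now carry this out systematically, one brick at a time.

\begin{definitions}\label{def:test}
(1) A brick chain is \emph{complete} if it filters every module.

(2) For each incomplete brick chain $\sigma$, fix a module $Y_\sigma$ of minimal length among those which are not filtered by $\sigma$.

(3) Define sets $\mathfrak S_r$ of brick chains of length $r$ as follows. The set $\mathfrak S_0$ consists of the empty chain. The set $\mathfrak S_{r+1}$ consists of all brick chains which arise from an incomplete $\sigma\in\mathfrak S_r$ by inserting $Y_\sigma$ in some position. Clearly $|\mathfrak S_r|\le r!$.

(4) For $t\ge0$, the \emph{$t$-th test module} $T_t$ is the direct sum of the modules $Y_\sigma$, where $\sigma$ runs through the incomplete chains in $\mathfrak S_0\cup\dots\cup\mathfrak S_t$.
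\end{definitions}

\begin{observations}\label{obs}
(1) A brick chain with a complete subsequence is complete. By (F2), a complete chain contains all simple modules.

(2) There is a complete brick chain of length $t$ if and only if there is a maximal green sequence of length $t$. This is known \cite{I,KD,T}; we recall how it follows from (F4). Given a maximal green sequence, (F4) supplies bricks $B_i\in\T_i$ with $\Hom(\T_{i-1},B_i)=0$. These form a brick chain, and it filters every module. Conversely, let $(B_1,\dots,B_t)$ be complete, and consider the torsion classes
\[
\T_i=\{M\mid\Hom(M,B_j)=0\text{ for all }j>i\}.
\]
By (F2), a module $M$ lies in $\T_i$ exactly when $M_i=M$ in its filtration. So $\T_0=0$, $\T_t=\lamod$ and $B_i\in\T_i\setminus\T_{i-1}$, and (F4) shows that $\T_{i-1}$ and $\T_i$ are neighbors. \qed
\end{observations}

A module may have many brick chain filtrations. The point of the minimal choice of $Y_\sigma$ is that, once $\sigma$ is prescribed, only the trivial one remains available.

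\begin{proposition}\label{prop:forced}
Let $\tau$ be a brick chain and $\sigma$ an incomplete subsequence of $\tau$. If $\tau$ filters $Y_\sigma$, then $Y_\sigma$ is a member of $\tau$ which does not belong to $\sigma$.
\end{proposition}

\begin{proof}
Since $\sigma$ does not filter $Y_\sigma$, some member $B$ of $\tau$ outside $\sigma$ occurs in $Y_\sigma$. By (F2), $B$ is a subfactor of $Y_\sigma$. So it suffices to show that $B$ is not shorter than $Y_\sigma$.

Assume that it is. Then $\sigma$ filters $B$. Let $C$ and $D$ be the first and last members of $\sigma$ occurring in $B$, so that there are nonzero maps $C\to B$ and $B\to D$. As $B$, $C$, $D$ all belong to the brick chain $\tau$, and $B$ is different from $C$ and $D$, it follows that $D$ strictly precedes $B$ and $B$ strictly precedes $C$. This contradicts the choice of $C$ and $D$.
\end{proof}

\begin{theorem}\label{thm:main}
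For each integer $t\ge0$, the following conditions are equivalent:

{\rm(1)} $\La$ has a maximal green sequence of length at most $t$.

{\rm(2)} $\bcc M\le t$ for every $\La$-module $M$.

{\rm(3)} $\bcc T_t\le t$.

\noindent In particular, $\sup\{\bcc M\mid M\in\lamod\}=\mgs\La$.
\end{theorem}

\begin{proof}
`(3)$\implies$(1)'. Let $\tau$ be a brick chain of length at most $t$ which filters $T_t$. By Observation \ref{obs}(2), it is enough to show that $\tau$ is complete. Assume the contrary. Then all subsequences of $\tau$ are incomplete.

We show by induction that $\tau$ has a subsequence in $\mathfrak S_r$ for $0\le r\le t+1$. This is trivial for $r=0$. Let $r\le t$, and let $\sigma\in\mathfrak S_r$ be a subsequence of $\tau$. Then $Y_\sigma$ is a direct summand of $T_t$, so $\tau$ filters $Y_\sigma$ by (F1). By Proposition \ref{prop:forced}, $Y_\sigma$ is a member of $\tau$ outside $\sigma$. The subsequence of $\tau$ formed by $\sigma$ and $Y_\sigma$ is a brick chain, and so belongs to $\mathfrak S_{r+1}$. For $r=t+1$, the assertion contradicts the bound on the length of $\tau$.

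The implication `(1)$\implies$(2)' follows from Observation \ref{obs}(2), and `(2)$\implies$(3)' is trivial.
\end{proof}

The next criterion supplies algebras on whose module categories $\bcc$ is unbounded. Cycles of multiple arrows are a familiar obstruction to maximal green sequences of quivers, the basic instance being the Markov quiver (see \cite{KD}). We include a proof in the present setting.

\begin{criterion}\label{crit:cycle}
Let $\La=K\Gamma/I$ with $I$ admissible. Suppose that $\Gamma$ has distinct vertices $i_1,\dots,i_m$, where $m\ge2$, with at least two arrows from $i_l$ to $i_{l+1}$ for each $l$ modulo $m$. Then $\mgs\La=\infty$.
\end{criterion}

\begin{proof}
Assume that $\tau$ is a complete brick chain. It contains all simple modules. Going around the cycle, we find a double arrow $i\rightrightarrows j$ such that $S_i$ precedes $S_j$ in $\tau$. The Kronecker algebra on these two arrows is a factor algebra of $\La$. Let $\sigma$ be the subsequence of $\tau$ consisting of the modules over this factor algebra. By (F2), $\sigma$ filters all Kronecker modules. Each non-simple member of $\sigma$ maps onto $S_i$ and contains $S_j$, so $\sigma$ begins with $S_i$ and ends with $S_j$. By Lemma \ref{lem:kronecker}, the finite chain $\sigma$ contains all the modules $P_n$, which is absurd.
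\end{proof}

\section{Indecomposable modules and the equality $\bcc(\La\otimes L)=\mgs\La$}

By Example \ref{ex:zero}, condition (2) of Theorem \ref{thm:main} cannot be checked on indecomposable modules alone. In Examples \ref{ex:string} and \ref{ex:loop}, we used nilpotent elements which annihilate all bricks to join the summands of a decomposable module. This can be done for every connected algebra.

\begin{theorem}\label{thm:tensor}
Let $\La$ be connected, and let $L$ be a finite dimensional local $K$-algebra with radical $\mathfrak m$ such that $L/\mathfrak m=K$ and $\dim_K\mathfrak m/\mathfrak m^2\ge2$. Then
\[
\bcc(\La\otimes_KL)=\mgs\La .
\]
In particular, $\La$ has a maximal green sequence if and only if $\La[x,y]/(x,y)^2$ has finite brick chain complexity.
\end{theorem}

\begin{proof}
Set $\Delta=\La\otimes_KL$. We start by showing that $\mathfrak m$ annihilates every brick $B$ over $\Delta$. Otherwise, choose $j\ge1$ maximal with $\mathfrak m^jB\ne0$, and pick $z\in\mathfrak m^j$ with $zB\ne0$. Both $z\mathfrak m$ and $\mathfrak mz$ annihilate $B$. Since $L=K\oplus\mathfrak m$, multiplication by $z$ is a nonzero nilpotent $\Delta$-endomorphism of $B$, which is impossible. Hence the bricks and brick chains over $\Delta$ are those over $\La=\Delta/\Delta\mathfrak m$. By restricting filtrations to the subalgebra $\La$, we conclude that
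\begin{equation}\tag{$*$}
\bcc({}_\Delta M)\ \ge\ \bcc({}_\La M)\qquad\text{for every $\Delta$-module $M$.}
\end{equation}

Next we prove that $\bcc\Delta\le\mgs\La$. Let $\sigma=(B_1,\dots,B_t)$ be a complete brick chain over $\La$, and let $M$ be a $\Delta$-module. The filtration $(M_i)$ of ${}_\La M$ given by $\sigma$ consists of $\Delta$-submodules, by (F1). Set $F=M_i/M_{i-1}$. Each $\mathfrak m^jF$ is the image of a $\La$-linear map from a finite power of $F$ to $F$, and so lies in $\E(B_i)$ as a $\La$-module. The same is then true of $\mathfrak m^jF/\mathfrak m^{j+1}F$. This quotient is annihilated by $\mathfrak m$, so all of its $\La$-submodules are $\Delta$-submodules. Thus $F$ lies in $\E(B_i)$ as a $\Delta$-module, and $\sigma$ filters ${}_\Delta M$.

For the reverse inequality, let $Y$ be any $\La$-module. We will construct an indecomposable $\Delta$-module $M$ such that every indecomposable summand of $Y$ is a summand of ${}_\La M$. By $(*)$ and (F1), this gives $\bcc({}_\Delta M)\ge\bcc Y$, and Theorem \ref{thm:main} then yields $\bcc\Delta\ge\mgs\La$.

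Let $X_1,\dots,X_r$ represent the isomorphism classes of indecomposable summands of $\La\oplus Y$. Set $X=\bigoplus_iX_i$ and $E=\End_\La(X)$. Let $R$ be the radical of $E$, and let $\pi_i\in E$ be the projection onto $X_i$. Then $E/R$ is a product of $r$ division rings. For $i\ne j$, choose $\varphi_{ji}\in\pi_jR\pi_i\setminus R^2$ if this set is non-empty, and put $\varphi_{ji}=0$ otherwise. Set $\varphi=\sum_{i\ne j}\varphi_{ji}$.

We claim that $0$ and $1$ are the only idempotents of $E$ which commute with $\varphi$. Let $f$ be such an idempotent. Modulo $R$, it equals $\pi=\sum_{i\in H}\pi_i$ for some $H\subseteq\{1,\dots,r\}$. Consequently $\pi\varphi-\varphi\pi\in R^2$. Whenever exactly one of $i,j$ lies in $H$, multiplication by $\pi_j$ on the left and $\pi_i$ on the right gives $\varphi_{ji}\in R^2$, and hence $\pi_jR\pi_i\subseteq R^2$. Writing $\pi'=1-\pi$ and $W=\pi E\pi'=\pi R\pi'$, we obtain
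\[
W\ \subseteq\ \pi R^2\pi'\ =\ (\pi R\pi)W+W(\pi'R\pi').
\]
Since $R$ is nilpotent, iteration shows that $W=0$. Symmetrically, $\pi'E\pi=0$. So there are no nonzero maps, in either direction, between the $X_i$ with $i\in H$ and those with $i\notin H$. As $\La$ is connected, all indecomposable projective modules belong to the same one of these two groups. Every $X_i$ receives a nonzero map from an indecomposable projective module, so the other group is empty. Hence $f$ or $1-f$ is an idempotent in $R$, which proves the claim.

The algebra $K[x,y]/(x,y)^2$ is a factor algebra of $L$. Let $L$ act through it on $M=X\oplus X$ by
\[
x(u,v)=(0,u),\qquad y(u,v)=(0,\varphi u).
\]
This makes $M$ a $\Delta$-module. A $\La$-endomorphism of $M$ commutes with $x$ if and only if it has the form $(u,v)\mapsto(fu,\,gu+fv)$ with $f,g\in E$. It then commutes with $y$ if and only if $f\varphi=\varphi f$. If such an endomorphism $e$ is idempotent, then so is $f$, whence $f\in\{0,1\}$ by the claim. Accordingly $e$ or $1-e$ is nilpotent, and so is zero. Thus $M$ is indecomposable, as required.
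\end{proof}

\begin{examples}
Let $L$ be as in Theorem \ref{thm:tensor}.

(1) If $\La=K\Gamma/I$, where $\Gamma$ is connected and acyclic with $n$ vertices and $I$ is admissible, then a suitable ordering of the simple modules is a complete brick chain. Hence $\bcc(\La\otimes L)=n$.

(2) If $\La$ is connected and satisfies the hypothesis of Criterion \ref{crit:cycle}, then $\bcc(\La\otimes L)=\infty$. This applies to every admissible quotient of the path algebra of the Markov quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows1$.

(3) Let $K$ have characteristic $p>0$, let $b$ be a block of the group algebra of a finite group $G$, and let $P$ be a noncyclic finite $p$-group. Then the block $b\otimes KP$ of $K[G\times P]$ has brick chain complexity exactly $\mgs b$, independently of $P$. \qed
\end{examples}

The proof of Theorem \ref{thm:tensor} uses both variables, and the algebras of infinite complexity in Section 2 are not domestic. We do not know whether either feature is necessary.

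\begin{problem}
Does $\bcc\bigl(\La[x]/(x^2)\bigr)=\mgs\La$ hold for every connected algebra $\La$?
\end{problem}

\begin{problem}
Is the brick chain complexity of every domestic algebra finite?
\end{problem}

\end{document}
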